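\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Critical values and Newton polygons for $P(x^s)$]{Critical values and
Newton polygons for exponential sums of $P(x^s)$}
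\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11T23, 11L07, 14G15}

\begin{abstract}
Let $P$ be a Laurent polynomial in one variable. Blache, F\'erard and Zhu
stated that the Newton polygon of the $L$-function of $P(x^s)$ lies over a
Hodge--Stickelberger polygon, and that for generic $P$ it converges to this
polygon as $p\to\infty$ in a residue class modulo $s$. We give a short proof
in which a cyclic vector argument replaces the combinatorial analysis of
Dwork's minors. It yields an explicit generic set, independent of $s$ and of
the residue class, and an error term $O(1/p)$.

When $P$ has two poles the original statements can fail, as $x^3+x^{-3}$ over
$\F_{11}$ shows. We prove both theorems for all degrees, all $s$ and all
residue classes with a corrected polygon. It equals the original one whenever
the original statements are true.
\end{abstract}

\maketitle

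\section{Introduction}\label{S:1}

Fix integers $d_1\geq1$, $d_2\geq0$ and $s\geq1$. Put $D=d_1+d_2$ and
$d=\lcm(d_1,d_2)$, with $d=d_1$ if $d_2=0$. Let $\A$ be the variety of Laurent
polynomials
\[
P(x)=\sum_{i=-d_2}^{d_1}a_ix^i,\qquad a_{d_1}=1,\qquad
a_{-d_2}\neq0\ \text{ if } d_2\geq1 .
\]
Let $p\nmid sd$ be a prime, $\nu$ its class modulo $s$, and $q=p^a$. For
$P\in\A(\F_q)$ consider
\[
L(P(x^s);T)=\exp\Big(\sum_{n\geq1}\frac{T^n}{n}
\sum_{x\in\F_{q^n}^\times}\zeta_p^{\Tr P(x^s)}\Big),
\]
where $\Tr$ is the trace to $\F_p$. This is a polynomial of degree $sD$ over
$\Z[\zeta_p]$. Its $q$-adic Newton polygon $\NP(P(x^s))$ does not change when
$\F_q$ is enlarged. We regard polygons as convex functions vanishing at $0$,
and write $\Pi\succ\Pi'$ if $\Pi\geq\Pi'$ and the endpoints agree.

To each $0\leq r<s$ attach the list of $D$ numbers
\begin{equation}\label{E:list}
\frac{m+1-r/s}{d_1}\quad(0\leq m<d_1),\qquad
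\frac{m+r/s}{d_2}\quad(0\leq m<d_2).
\end{equation}
If $d_2=r=0$, replace the entry $1$ by $0$. (In \cite{BFZ} this entry is
deleted, which corresponds to including $x=0$ in the sums.) Now replace the
list of $r$ by the entrywise mean of the lists along the orbit of $r$ under
multiplication by $\nu$ modulo $s$. The resulting $sD$ numbers are the slopes
of the \emph{Hodge--Stickelberger polygon} $\HS_\nu$ of Blache, F\'erard and
Zhu \cite{BFZ}. If each list is \emph{put in increasing order before the means
are taken}, we get a second polygon $\HS^*_\nu$. A mean of minima is at most
the minimum of the means, so $\HS_\nu\succ\HS^*_\nu$. The two are equal when
the lists in each orbit can be sorted simultaneously, for instance when $d_2=0$
or $\nu=1$.

\begin{theorem}\label{T:1}
Every $P\in\A(\F_q)$ satisfies $\NP(P(x^s))\succ\HS^*_\nu$. Equality holds if
and only if $p\equiv1\bmod sd$ or $(d_1,d_2)=(1,0)$.
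\end{theorem}

\begin{theorem}\label{T:2}
There is a Zariski dense open set $\cU\subset\A$, defined over $\Q$ and
depending only on $d_1,d_2$, such that for every $P\in\cU(\overline\Q)$, every
$s$ and every $\nu\in(\Z/s\Z)^\times$,
\[
\lim_{p\to\infty,\ p\equiv\nu\bmod s}\NP(P(x^s)\bmod\mathcal P)=\HS^*_\nu .
\]
Here $\mathcal P$ is any prime over $p$, and the error is $O(1/p)$.
\end{theorem}

The set $\cU$ is written down in Section \ref{S:4.1}. The main condition is
that, for each $k$, the sums of $k$ critical values of $P$ be pairwise
distinct.

\begin{remark}\label{R:compare}
Theorems 1.2 and 1.4 of \cite{BFZ} make these assertions with $\HS_\nu$ in
place of $\HS^*_\nu$, with an open set depending on $s$ and $\nu$, and without
an error term. Fix $d_1,d_2,s,\nu$. If $\HS_\nu=\HS^*_\nu$, the theorems above
contain those of \cite{BFZ}. If $\HS_\nu\neq\HS^*_\nu$, Theorem \ref{T:2} shows
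that both theorems of \cite{BFZ} are false. The step that fails is the
assertion in \cite[Section 3.3]{BFZ} that the numbers $k_1,k_2$ of slopes taken
from the two poles are constant along an orbit.
\end{remark}

\begin{remark}\label{R:example}
The failure can be checked by hand. Take $P=x+x^{-1}$, $s=3$ and $q=11$. The
slopes of $\HS_2$ are $0,\frac12,\frac12,\frac12,\frac12,1$, and those of
$\HS^*_2$ are $0,\frac13,\frac13,\frac23,\frac23,1$. We have
$P(x^3)=g(x+x^{-1})$ with $g(y)=y^3-3y$. Counting the solutions of $x+x^{-1}=y$
with the quadratic character shows that $L(P(x^3);T)$ is divisible by the
$L$-function of $g$ on the affine line. The latter is quadratic, its leading
coefficient has valuation $1$, and its linear coefficient is
\[
\sum_{y=0}^{10}\zeta_{11}^{g(y)}\equiv
\sum_{m=0}^{9}(\zeta_{11}-1)^m\sum_{y=0}^{10}\binom{g(y)}{m}\pmod{11}.
\]
Modulo $11$ the inner sum is $0$ for $m\leq3$, where the summand has degree
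less than $10$. It is $12/24\neq0$ for $m=4$, since
$g^4=y^{12}-12y^{10}+\cdots$. So $2/5$ is a slope of $\NP(P(x^3))$. So is $0$,
because the first exponential sum of $P(x^3)$ is $-1$ modulo $\zeta_{11}-1$.
Hence $\NP(P(x^3))(2)\leq2/5<1/2=\HS_2(2)$.
\end{remark}

\begin{corollary}
Both theorems hold for the Newton polygon of the curve $y^p-y=P(x^s)$, shrunk
by the factor $p-1$ in both directions. If $d_2=0$, the slope $0$ is to be
removed from $\HS^*_\nu$.
\end{corollary}

\begin{proof}
The numerator of the zeta function is the product of the $p-1$ conjugates of
$L(P(x^s);T)$, with the linear factor coming from $x=0$ removed if $d_2=0$.
These conjugates have the same Newton polygon, as $\Q(\zeta_p)$ has only one
prime over $p$.
\end{proof}

The difficulty in Theorem \ref{T:2} is to bound the valuation of certain minors
of Dwork's matrix from above. For $s=1$ the theorem is due to Zhu \cite{Zhu}
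and Li and Zhu \cite{LZ}. Their method, which \cite{BFZ} invokes, expands a
minor in the coefficients of $P$ and finds a monomial that cannot cancel.
Blache and F\'erard \cite{BF} and Liu and Niu \cite{LN} determine generic
polygons of twisted sums with one pole. Two recent papers on untwisted sums
also single out a monomial. Moore and Zhu \cite{MZ} treat two poles by means of
optimal permutations and a monomial order. Ren \cite{Ren} treats the generic
slopes below $1$ in any dimension by means of an auxiliary prime and the
Cartier operator.

We do not look for such a monomial. Modulo $p$, the rows of Dwork's matrix
solve one linear differential system in the uniformizer, and the eigenvalues of
its leading matrix are the critical values of $P$. The minor we need is the
value of a solution of an exterior power of this system on a vector which, by
Vandermonde's determinant, is cyclic. Such a value cannot vanish to high order.
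This is Proposition \ref{P:minor}. One further argument is needed when a list
\eqref{E:list} with $\nu r\not\equiv r$ has two equal entries. Two products of
minors may then cancel, a possibility not treated in \cite{BFZ}; we bound the
cancellation in Section \ref{S:4.3}.

The results we quote are Weil's theorem, Dwork's splitting function and trace
formula, and, in Section \ref{S:4.3} only, the saddle point method. Several
ideas are borrowed. Averaging Hodge polygons over an orbit, and the inequality
in Theorem \ref{T:1}, go back to Adolphson and Sperber \cite{AS}. Lemma
\ref{L:minor} is in the spirit of Wan's diagonal theory \cite{Wan}. That Hasse
invariants satisfy differential equations modulo $p$ goes back to Igusa
\cite{Igusa}, and Lemma \ref{L:zero} is an elementary case of the determinant
argument of Siegel and Shidlovskii \cite{Sh}. Additive conditions on critical
values occur in Katz's work on monodromy \cite[Chapter 7]{Katz}. Isolating a
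dominant product of minors, as in Section \ref{S:4.4}, is standard
\cite{BFZ,Ren}.

Section \ref{S:2} contains the lemma on cyclic vectors. Section \ref{S:3}
expresses twisted $L$-functions through minors and bounds their polygons from
below. Section \ref{S:4} bounds them from above. The two theorems are deduced
in Section \ref{S:5}.

\section{A lemma about cyclic vectors}\label{S:2}

In this section a prime denotes $d/dt$. Note that $t\,d/dt$ acts on
$K[t]/(t^\mu)$ for any field $K$.

\begin{lemma}\label{L:zero}
Let $\cA,\cB$ be endomorphisms of a $K$-vector space $V$ of dimension $N$, and
let $e$ be a cyclic vector for $\cA$. Let $\mu>\binom N2$, and let
$Z\colon V\to K[t]/(t^\mu)$ be a linear map, nonzero modulo $t$, with
$tZ'=Z\circ(t\cA+\cB)$. Then $Z(e)$ vanishes at $t=0$ to order at most
$\binom N2$.
\end{lemma}

\begin{proof}
We may take $\mu=\binom N2+1$. Suppose that $Z(e)=0$. Extend $Z$ to $V[t]$ by
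$K[t]$-linearity, and put $e_0=e$ and $e_{i+1}=te_i'+(t\cA+\cB)e_i$. Then
$Z(e_{i+1})=t(Z(e_i))'$, so $Z(e_i)=0$ for all $i$. Since $e_i$ is $t^i\cA^ie$
plus terms of lower degree, the polynomial $R=\det(e_0,\dots,e_{N-1})$ has
degree exactly $\binom N2$. Cramer's rule gives $RZ=0$. Some value of $Z$ is a
unit, so $t^\mu$ divides $R$, which is impossible.
\end{proof}

\section{Twisted $L$-functions and their minors}\label{S:3}

From now on we enlarge $\F_q$ so that $s\mid q-1$.

\subsection{Weights and twisted polygons}\label{S:3.1}

The \emph{weight} of $u\in\Q$ is $w(u)=u/d_1$ if $u\geq0$, and $w(u)=|u|/d_2$
if $u<0$; the latter means $+\infty$ if $d_2=0$. For a finite set $I$ put
$w(I)=\sum_{u\in I}w(u)$. A \emph{class} is an element $\theta$ of
$\frac1s\Z/\Z$. We view it as a subset of $\Q$, from which the negative numbers
are discarded if $d_2=0$, and $p\theta$ denotes its multiple in
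$\frac1s\Z/\Z$.

Let $h_\theta(k)$ be the least weight of a $k$-element subset of $\theta$, and
call the subsets attaining it \emph{minimal}. Extend $h_\theta$ linearly
between integers, and let $H_\theta$ be the mean of the convex functions
$h_{p^j\theta}$, $j\in\Z/a\Z$. If $\theta$ is the class of $-r/s$, the first
$D$ slopes of $h_\theta$ are the weights of the elements of
$\theta\cap[-d_2,d_1)$, which are the numbers \eqref{E:list}. So $\HS^*_\nu$ is
the concatenation of the polygons $H_\theta|_{[0,D]}$, obtained by merging
their slopes.

Let $0<k<D$. The inequality $w\leq k/D$ defines the interval
$[-kd_2/D,\,kd_1/D]$, of length $k$. It contains $k$ elements of $\theta$, or
$k+1$ if its endpoints lie in $\theta$. Say that $\theta$ is \emph{tied at $k$}
if $d_2\geq1$ and $kd_1/D\in\theta$. We read off the following facts.
\begin{itemize}
\item A minimal $k$-set consists of consecutive elements of $\theta$, each of
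weight at most $k/D$. If $d_2=0$ it starts at the least element of $\theta$.
\item If $\theta$ is not tied at $k$, it has one minimal $k$-set, and
$h_\theta$ has a vertex at $k$.
\item If $\theta$ is tied at $k$, it has two, namely $J_0$ and $J_1=J_0+1$ with
$\min J_0=-kd_2/D$, and $h_\theta$ has no vertex at $k$.
\item At most one class is tied at $k$. Hence $H_\theta$ has a vertex at $k$
unless $\theta$ is tied at $k$ and $p\theta=\theta$.
\end{itemize}

\subsection{The trace formula}\label{S:3.2}

Let $E$ be the Artin--Hasse exponential. It has coefficients in $\Z_p$ and
agrees with $\exp$ in degrees less than $p$. Let $\gamma$ be the uniformizer of
$\Z_p[\zeta_p]$ with $E(\gamma)=\zeta_p$. Normalize $\ord\gamma=1$, so that
$\ord=a(p-1)\ord_q$. Let $\tau$ be the Frobenius of $\Z_q[\gamma]$ fixing
$\gamma$, and let hats denote Teichm\"uller lifts. For $P\in\A(\F_q)$ put
\[
F(x)=\prod_iE(\gamma\hat a_ix^i)=\sum_nF_nx^n,\qquad
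G(x)=\prod_{j=0}^{a-1}F^{\tau^j}(x^{p^j})=\sum_nG_nx^n .
\]
Let $M_\theta=(G_{qu-v})_{u,v\in\theta}$. Dwork's trace formula
\cite{Dwork,Serre,AS} states that
\[
(q^n-1)\Tr M_\theta^n=\sum_{x\in\F_{q^n}^\times}
\hat x^{-(q^n-1)\theta}\,\zeta_p^{\Tr P(x)} .
\]
Let $L_\theta(T)$ be the $L$-function of these twisted sums and $\NP_\theta$
its Newton polygon. Orthogonality of characters and the trace formula give
\begin{equation}\label{E:split}
L(P(x^s);T)=\prod_\theta L_\theta(T),\qquad
\det(1-TM_\theta)=\prod_{i\geq0}L_\theta(q^iT).
\end{equation}
By Weil's theorem \cite{Weil,AS}, $L_\theta$ is a polynomial of degree $D$. Its
reciprocal roots are algebraic integers all of whose conjugates have absolute
value $\sqrt q$, except for one root of unity when $d_2=0$ and $\theta=0$. In
particular its slopes lie in $[0,1]$. Therefore $\NP_\theta$ is the restriction
to $[0,D]$ of the Newton polygon of
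\[
\det(1-TM_\theta)=\sum_{k\geq0}c_k(-T)^k .
\]

For $k$-sets $I\subset\theta$ and $J\subset p\theta$, taken in increasing
order, put
\[
\Delta(I,J)=\det(F_{pu-v})_{u\in I,\,v\in J}.
\]
By the definition of $G$, the matrix $M_\theta$ is the product, for
$j=1,\dots,a$, of the matrices $(F^{\tau^{-j}}_{pu-v})$ with
$u\in p^{j-1}\theta$ and $v\in p^j\theta$. The Cauchy--Binet formula gives
\begin{equation}\label{E:CB}
c_k=\sum_{(I_j)}\ \prod_{j\in\Z/a\Z}\Delta(I_{j-1},I_j)^{\tau^{-j}},
\end{equation}
where $I_j$ runs over the $k$-subsets of $p^j\theta$. The sum converges by the
next lemma.

\subsection{Lower bounds}\label{S:3.3}

For $u\in\frac1s\Z$ with $w(u)<1$, let $\phi(u)$ be the number with the same
sign as $u$ whose weight is the fractional part of $pw(u)$. Then
$\phi(u)\in pu+\Z$. As $p\nmid sd$, the map $\phi$ permutes the elements of
$\frac1s\Z$ of weight less than $1$.

\begin{lemma}\label{L:minor}
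We have $\ord\Delta(I,J)\geq pw(I)-w(J)$. If all elements of $I$ and $J$ have
weight less than $1$, equality holds if and only if $J=\phi(I)$.
\end{lemma}

\begin{proof}
By the expansion of the determinant it suffices to treat $I=\{u\}$ and
$J=\{v\}$. The terms of $F_n$ are indexed by the solutions of $\sum im_i=n$ in
integers $m_i\geq0$, and have order at least $\sum m_i\geq w(n)$. Thus
\[
\ord F_{pu-v}\geq w(pu-v)\geq pw(u)-w(v).
\]
Equality throughout forces $v$ to lie between $0$ and $pu$, and $pw(u)-w(v)$ to
be an integer. For weights less than $1$ this means $v=\phi(u)$. Conversely, if
$v=\phi(u)$ then $m=w(pu-v)$ is an integer less than $p$. Just one term of
$F_{pu-v}$ has $\sum m_i=m$, namely $\gamma^m/m!$ or
$(\gamma\hat a_{-d_2})^m/m!$, and its order is $m$.
\end{proof}

\begin{proposition}\label{P:lower}
For every class $\theta$ we have $\NP_\theta\succ H_\theta|_{[0,D]}$.
\end{proposition}

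\begin{proof}
By Lemma \ref{L:minor}, a term of \eqref{E:CB} has order at least
\begin{equation}\label{E:term}
(p-1)\sum_jw(I_j)\ \geq\ a(p-1)H_\theta(k).
\end{equation}
So $\NP_\theta\geq H_\theta$. Put $b=sD$ if $d_2\geq1$, and $b=sD-1$ if
$d_2=0$. The leading coefficient $c\in\Z[\zeta_p]$ of $L(P(x^s);T)$ satisfies
$c\bar c=q^b$ and $\ord c=\ord\bar c$. Hence $\sum_\theta\NP_\theta(D)=b/2$.
This is also the weight of $\frac1s\Z\cap[-d_2,d_1)$, which equals
$\sum_\theta H_\theta(D)$. So the endpoints agree for each $\theta$.
\end{proof}

The \emph{excess} of a minor, or of a product of minors, is the amount by which
its order exceeds the bound given by Lemma \ref{L:minor}. We use the same word
for a sum of products that share the same bound.

\section{Asymptotic behavior of the twisted polygons}\label{S:4}

\subsection{The generic set}\label{S:4.1}

We work in characteristic $0$ or greater than $D$. Put $\partial=x\,d/dx$ and
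write
\[
\partial P=d_1x^{-d_2}\prod_{i=1}^D(x-\xi_i),\qquad
\sigma_S=\sum_{i\in S}P(\xi_i)\quad\text{for }S\subset\{1,\dots,D\}.
\]
If $d_2=0$, one of the critical points $\xi_i$ is $0$. Let $\cV\subset\A$ be
the set where distinct subsets $S$ of the same size have distinct sums
$\sigma_S$. On $\cV$ the $\xi_i$ are distinct. If $d_2=0$ or $D=2$, put
$\cU=\cV$. Otherwise let $\cU\subset\cV$ be the set where, for $0<|S|<D$,
\begin{equation}\label{E:delta}
\delta_S:=\sum_{i\in S}\frac1{\partial^2P(\xi_i)}
\Big(d_2-\frac{|S|\,d_2}{D}-\sum_{j\notin S}\frac{\xi_i}{\xi_i-\xi_j}\Big)
\neq0 .
\end{equation}
This last condition serves only in Section \ref{S:4.3}.

\begin{lemma}\label{L:open}
The sets $\cV$ and $\cU$ are open, dense and defined over $\Q$.
\end{lemma}

\begin{proof}
The conditions are symmetric in the $\xi_i$, so they define open sets over
$\Q$. We must find complex points. Near a polynomial with distinct $\xi_i$, the
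derivative of $P(\xi_i)$ with respect to $a_l$ is $\xi_i^l$, for
$-d_2\leq l<d_1$. By Vandermonde's determinant the $P(\xi_i)$ are local
coordinates on $\A$. So $\cV$ is not empty.

Let $d_2\geq1$ and $D\geq3$. The tuples $(\xi_i)$ that occur form the
hypersurface $X\subset(\C^\times)^D$ on which the elementary symmetric function
of degree $d_1$ vanishes. This function is irreducible: a factorization would
split the variables into two groups, with all $d_1$-subsets meeting the first
in the same number of elements. So it suffices to show that each $\delta_S$ is
not identically zero on $X$. Choose $i\in S$ and $j\notin S$. There is a point
of $X$ at which $\xi_i=\xi_j$ is the only coincidence: take the roots of
$(D-1)x^D-Dx^{D-1}+1$ if $d_1\geq2$, and their inverses if $d_1=1$. As we
approach this point, the $i$-th term of \eqref{E:delta} tends to infinity and
the others stay bounded.
\end{proof}

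\subsection{A differential equation for the minors}\label{S:4.2}

Let $P\in\A(K)$, where $sd\neq0$ in the field $K$. For a class $\theta$, let
$V_\theta$ be the $D$-dimensional space with basis $x^v$,
$v\in\theta\cap[-d_2,d_1)$. If $0\neq Q\in V_\theta$, then
$Q\,\partial P\notin V_\theta$. By counting dimensions,
$V_\theta\oplus V_\theta\,\partial P$ is the span of the $x^v$ with
$v\in\theta\cap[-2d_2,2d_1)$. So we can define endomorphisms $A,B$ of
$V_\theta$ by
\begin{equation}\label{E:AB}
Pg=Ag+Q\,\partial P,\qquad Bg=-\partial Q\qquad(g,\ Ag,\ Q\in V_\theta).
\end{equation}
Let $\cA,\cB$ be their actions on $\bigwedge^kV_\theta$ by the Leibniz rule,
and write $x^J=\bigwedge_{v\in J}x^v$.

\begin{lemma}\label{L:cyclic}
Let $P\in\cV(K)$ and $0<k<D$. If $J\subset\theta$ is a minimal $k$-set, then
$x^J$ is a cyclic vector for $\cA$.
\end{lemma}

\begin{proof}
We may extend $K$. Let $v_0$ be the least exponent in $V_\theta$, and let
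$\ell_i(g)$ be the value of $x^{-v_0}g$ at $\xi_i$. By \eqref{E:AB},
$\ell_i\circ A=P(\xi_i)\ell_i$. So the $\binom Dk$ forms
$\bigwedge_{i\in S}\ell_i$ with $|S|=k$ are eigenvectors of the transpose of
$\cA$, with distinct eigenvalues $\sigma_S$. None of them vanishes on $x^J$.
Indeed, as $J$ consists of consecutive elements, the value is a Vandermonde
determinant times $\prod_{i\in S}\xi_i^{\min J-v_0}$, and this exponent is $0$
if $d_2=0$.
\end{proof}

\begin{proposition}\label{P:minor}
Let $p>4^DD$, $P\in\cV(\F_q)$ and $0<k<D$. If $I\subset\theta$ and
$J\subset p\theta$ are minimal $k$-sets, then $\Delta(I,J)$ has excess at most
$4^D$.
\end{proposition}

\begin{proof}
Identify $\Z_q[\gamma]/(p)$ with $\F_q[t]/(t^{p-1})$ by $\gamma\mapsto t$. Then
$F$ becomes the class of
\[
\cE=\sum_{m<p}\frac{(tP)^m}{m!}.
\]
For $u\in I$, let $y_u(g)\in\F_q[t]$ be the coefficient of $x^{pu}$ in $g\cE$.
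Thus $y_u(x^v)$ represents $F_{pu-v}$. Since $pu=0$ in $\F_q$, the coefficient
of $x^{pu}$ in $\partial(Q\cE)$ is zero. Modulo $t^p$ we therefore have
\[
y_u(\partial Q+tQ\,\partial P)\equiv0,\qquad
t\frac{d}{dt}y_u(g)\equiv y_u(tPg).
\]
By \eqref{E:AB}, the restriction of $y_u$ to $V_{p\theta}$ is a solution modulo
$t^p$ of
\begin{equation}\label{E:system}
t\frac{dy}{dt}=y\circ(tA+B).
\end{equation}

Put $n_u=\lfloor pw(u)\rfloor$, $n(I)=\sum_{u\in I}n_u$ and
$\mu=\lceil p/D\rceil-1$. The exponents $v$ in $V_{p\theta}$ have weight at
most $1$, and $pw(u)$ is not an integer unless $u=0$. So $\ord F_{pu-v}\geq n_u$
for these $v$, by Lemma \ref{L:minor}. Also $n_u+\mu\leq p-1$, because
$w(u)\leq1-1/D$. Hence
\[
Z_I=\bigwedge_{u\in I}t^{-n_u}y_u\colon\
{\textstyle\bigwedge^k}V_{p\theta}\longrightarrow\F_q[t]/(t^\mu)
\]
is well defined, and it satisfies
\begin{equation}\label{E:Z}
Z_I(x^J)=\gamma^{-n(I)}\Delta(I,J)\bmod\gamma^\mu,\qquad
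t\frac{dZ_I}{dt}=Z_I\circ(t\cA+\cB-n(I)).
\end{equation}
The first formula also holds with $\phi(I)$ in place of $J$, so
$Z_I(x^{\phi(I)})$ is a unit by Lemma \ref{L:minor}. Lemmas \ref{L:zero} and
\ref{L:cyclic}, with $N=\binom Dk$, now give
$\ord\Delta(I,J)\leq n(I)+\binom N2$. As $n(I)\leq pw(I)$, the excess is at
most $w(J)+\binom N2\leq4^D$.
\end{proof}

\subsection{Tied classes}\label{S:4.3}

This subsection is needed only if $p$ moves a tied class. That never happens
when $d_2=0$, $d_1=d_2$, $\nu=1$ or $\gcd(s,D)=1$.

Let $\theta$ be tied at $k$, with $p\theta\neq\theta$. Then $d_2\geq1$ and
$D\geq3$. Let $J_0,J_1$ be the minimal $k$-sets of $\theta$, and let $I$ and
$I'$ be those of $p^{-1}\theta$ and $p\theta$. A tilde marks objects attached
to a second Laurent polynomial $\tilde P$.

\begin{proposition}\label{P:tie}
There is a constant $C=C(d_1,d_2,s)$ such that, for $p>C$ and all
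$P,\tilde P\in\cU(\F_q)$, the sum
\begin{equation}\label{E:block}
\Delta(I,J_0)\tilde\Delta(J_0,I')+\Delta(I,J_1)\tilde\Delta(J_1,I')
\end{equation}
has excess at most $C$.
\end{proposition}

\begin{proof}
Suppose not. Then for some fixed $k,\theta,\nu$ there is a sequence of
examples, in characteristics $p_l\to\infty$, whose excesses tend to infinity.
Divide $\prod_l\overline\F_{p_l}$ by a maximal ideal containing the finitely
supported sequences. The quotient is a field of characteristic $0$ and of
cardinality at most that of $\C$, so it embeds in $\C$. Apply the resulting
homomorphism to $P$, $\tilde P$, their critical points, the integers $n(I)$ and
$n(J_0)=n(J_1)$, and each coefficient of $Z_I$, $\tilde Z_{J_0}$,
$\tilde Z_{J_1}$. Units go to units. We obtain $P,\tilde P\in\cU(\C)$, numbers
$n,\tilde n\in\C$, and nonzero power series solutions
$Z,\tilde Z_0,\tilde Z_1$ of the corresponding equations \eqref{E:Z}, with
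\begin{equation}\label{E:relation}
Z(x^{J_0})\tilde Z_0(x^{I'})+Z(x^{J_1})\tilde Z_1(x^{I'})=0 .
\end{equation}
These series are entire, since the coefficients $z_m$ of $Z$, for instance,
satisfy $z_m\circ(m+n-\cB)=z_{m-1}\circ\cA$. We show that \eqref{E:relation}
fails as $t\to\infty$.

Let $t$ run along a ray on which no nonzero number $t(\sigma_S-\sigma_{S'})$ or
$t(\tilde\sigma_S-\tilde\sigma_{S'})$ is real or purely imaginary. The path
$\Gamma_i$ of steepest descent of $|e^{tP}|$ through $\xi_i$ then meets no
other critical point, and both its ends tend to poles of $P$. Fix a branch of
$\log x$ on it and put
\[
\eta_i(g)=\int_{\Gamma_i}g\,e^{tP}\,\frac{dx}x .
\]
By \eqref{E:AB} and integration by parts, $\eta_i$ solves \eqref{E:system}. Put
$\alpha_i=\partial^2P(\xi_i)$ and $\beta_i=\partial^3P(\xi_i)$. The saddle
point expansion \cite[Chapter 4]{Olver}, in the variable $\log x$, reads
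\begin{equation}\label{E:saddle}
\eta_i(x^v)=\kappa_i(t)\,\xi_i^v\Big(1-\frac1t\Big(\frac{v^2}{2\alpha_i}
-\frac{\beta_iv}{2\alpha_i^2}\Big)+O(t^{-2})\Big),
\end{equation}
where $\kappa_i(t)\sim(-2\pi/(t\alpha_i))^{1/2}e^{tP(\xi_i)}$ does not depend
on $v$.

Let $W_S=\bigwedge_{i\in S}\eta_i$ and $g_J=\det(\xi_i^v)_{i\in S,v\in J}$. If
$J$ consists of $|S|$ consecutive elements, then $g_J\neq0$ and
$W_S(x^J)\sim g_J\prod_{i\in S}\kappa_i$. The case $|S|=D$ shows that the
$\eta_i$ form a basis of solutions. Hence there are constants with
\[
t^nZ=\sum_{|S|=k}b_SW_S,\qquad
t^{\tilde n}\tilde Z_\epsilon=\sum_{|R|=k}b_{\epsilon,R}\tilde W_R
\quad(\epsilon=0,1).
\]
Choose $S$ with $b_S\neq0$ and $\mathrm{Re}(t\sigma_S)$ largest. Choose $R$
with $(b_{0,R},b_{1,R})\neq(0,0)$ and $\mathrm{Re}(t\tilde\sigma_R)$ largest.
Dividing \eqref{E:relation} by its dominant factor
$t^{-n-\tilde n}b_SW_S(x^{J_0})\tilde W_R(x^{I'})$, we find that
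\begin{equation}\label{E:small}
b_{0,R}+b_{1,R}\,\frac{W_S(x^{J_1})}{W_S(x^{J_0})}
\quad\text{is exponentially small.}
\end{equation}

It remains to expand this ratio. In \eqref{E:saddle}, multiplying $\xi_i^v$ by
$v$ amounts to applying $\partial_i=\xi_i\,\partial/\partial\xi_i$. Since
$g_{J_1}=g_{J_0}\prod_{i\in S}\xi_i$, passing from $J_0$ to $J_1$ replaces
$\partial_i$ by $\partial_i+1$. Therefore
\[
\frac{W_S(x^{J_1})}{W_S(x^{J_0})}=\Big(\prod_{i\in S}\xi_i\Big)
\Big(1-\frac1t\sum_{i\in S}\frac1{\alpha_i}
\Big(\frac12+\frac{\partial_ig_{J_0}}{g_{J_0}}-\frac{\beta_i}{2\alpha_i}\Big)
+O(t^{-2})\Big).
\]
The product formulas for $g_{J_0}$ and $\partial P$ give
\[
\frac{\partial_ig_{J_0}}{g_{J_0}}=-\frac{kd_2}D+
\sum_{j\in S,\,j\neq i}\frac{\xi_i}{\xi_i-\xi_j},\qquad
\frac{\beta_i}{2\alpha_i}=\frac12-d_2+\sum_{j\neq i}\frac{\xi_i}{\xi_i-\xi_j}.
\]
So the coefficient of $1/t$ in the ratio is
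$-\delta_S\prod_{i\in S}\xi_i\neq0$. Now \eqref{E:small} forces $b_{1,R}=0$ and
then $b_{0,R}=0$, a contradiction.
\end{proof}

\subsection{The upper bound}\label{S:4.4}

Let $C\geq4^D$ be a constant as in Proposition \ref{P:tie}.

\begin{proposition}\label{P:upper}
If $p-1>2sdC$ and $P\in\cU(\F_q)$, then $\NP_\theta\leq H_\theta+C/(p-1)$ for
every class $\theta$.
\end{proposition}

\begin{proof}
Since $\NP_\theta$ is convex and the endpoints agree, it suffices to show that
$\ord_qc_k\leq H_\theta(k)+C/(p-1)$ at each vertex $0<k<D$ of $H_\theta$. Call
a position $j\in\Z/a\Z$ tied if $p^j\theta$ is tied at $k$. By Section
\ref{S:3.1}, the neighbors of a tied position are untied.

Consider the sum of those terms of \eqref{E:CB} in which every $I_j$ is
minimal. It is a product of \emph{blocks}, each running from one untied
position to the next. A block is a single minor or a sum \eqref{E:block},
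formed with Frobenius conjugates of $P$, and these conjugates lie in $\cU$. By
Propositions \ref{P:minor} and \ref{P:tie}, each block has excess at most $C$.
So this sum has order $a(p-1)H_\theta(k)+\varepsilon$ with
$0\leq\varepsilon\leq aC$.

Group the other terms according to the set $\Sigma\neq\emptyset$ of positions
at which $I_j$ is not minimal. Weights lie in $\frac1{sd}\Z$, so each position
in $\Sigma$ raises the left side of \eqref{E:term} by at least $(p-1)/(sd)$.
Each position belongs to at most two blocks, and the blocks that avoid $\Sigma$
still factor out of the sum of the group. That sum therefore has order at least
\[
a(p-1)H_\theta(k)+\varepsilon+|\Sigma|\Big(\frac{p-1}{sd}-2C\Big).
\]
The last term is positive, so $\ord c_k=a(p-1)H_\theta(k)+\varepsilon$.
\end{proof}

\section{The Newton polygon of $P(x^s)$}\label{S:5}

By \eqref{E:split}, $\NP(P(x^s))$ is the concatenation of the $\NP_\theta$. The
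Legendre transform $\lambda\mapsto\max_x(\lambda x-\Pi(x))$ determines a
polygon $\Pi$, reverses inequalities, and turns concatenation into addition. So
bounds for the $\NP_\theta$ add up to bounds for $\NP(P(x^s))$. Moreover, by
Proposition \ref{P:lower}, $\NP(P(x^s))=\HS^*_\nu$ if and only if
$\NP_\theta=H_\theta$ on $[0,D]$ for all $\theta$.

\begin{proof}[Proof of Theorem \ref{T:1}]
The inequality follows from Proposition \ref{P:lower}, and so does equality
when $D=1$. Let $D\geq2$.

If $p\equiv1\bmod sd$, then $\phi$ is the identity and $H_\theta=h_\theta$. At
a vertex $0<k<D$ the minimal set is unique, so by Lemma \ref{L:minor} exactly
one term of \eqref{E:CB} has order $a(p-1)H_\theta(k)$. Hence
$\NP_\theta=H_\theta$.

Conversely, suppose that $\NP_\theta=H_\theta$ for all $\theta$. At a vertex
$0<k<D$ of $H_\theta$, some term of \eqref{E:CB} has order $a(p-1)H_\theta(k)$.
By Lemma \ref{L:minor},
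\begin{equation}\label{E:stable}
\phi\text{ maps some minimal $k$-set of $\theta$ to a minimal $k$-set of }
p\theta .
\end{equation}

We first show that $p\equiv1\bmod s$. We may assume $s\geq3$. Put
$n=s\max(d_1,d_2)$ and $b=n/D>1$, and let $c$ be the least positive residue of
$p$ modulo $n$. For each integer $0<j<b$ there is $u\in\frac1s\Z$ of weight
$j/n<1/D$, and $\{u\}$ is the only minimal singleton of its class. By
\eqref{E:stable} with $k=1$, the residue of $cj$ modulo $n$ lies in $(0,b]$.
Since $2b\leq n$, induction on $j$ gives $cj\leq b$. For the largest $j$ we get
$cj\leq b\leq j+1$. So $c=1$ or $c=b=2$. In the second case $n=2D$ is not prime
to $c$. Hence $c=1$.

Now $p\theta=\theta$ and $H_\theta=h_\theta$ for all $\theta$. For $\rho<1$,
the size of the set $\{u\in\theta:w(u)\leq\rho\}$ is $0$, $D$, or a vertex in
between. This set is stable under $\phi$: at a vertex by \eqref{E:stable}, and
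for size $D$ because it then contains all elements of $\theta$ of weight less
than $1$. So the permutation $\phi$ preserves weights. Applying this to the
weight $1/(sd_i)$, whenever $sd_i>1$, gives $p\equiv1\bmod sd_i$. Thus
$p\equiv1\bmod sd$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
Take $\cU$ as in Lemma \ref{L:open}, and let $P\in\cU(\overline\Q)$. The
conditions defining $\cU$ say that finitely many algebraic numbers are nonzero.
For $p$ large, the coefficients of $P$ are integral and these numbers are units
at every prime $\mathcal P$ over $p$. Then $P\bmod\mathcal P$ lies in
$\cU(\overline\F_p)$, and Propositions \ref{P:lower} and \ref{P:upper} give
\[
\HS^*_\nu\ \leq\ \NP(P(x^s)\bmod\mathcal P)\ \leq\ \HS^*_\nu+\frac{sC}{p-1}.
\qedhere
\]
\end{proof}

\section{Further remarks}\label{S:6}

If multiplication by $\nu$ fixes every tied class, Section \ref{S:4.3} and
condition \eqref{E:delta} are not used. The proof is then effective: for
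$p-1>2sd\,4^D$ and every $P\in\cV(\F_q)$,
\[
0\leq\NP(P(x^s))-\HS^*_\nu\leq\frac{s\,4^D}{p-1}.
\]
This covers the one-pole case for all $s$, and the two-pole case for $s=1$. In
the remaining cases our constant $C$ is not explicit, and we do not know
whether $\cU$ can be replaced by $\cV$. Finally, the method bounds the generic
Newton polygon at a given prime but does not compute it; for exact formulas see
\cite{BF,LN,MZ}.

\end{document}
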